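\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}[1]{\mathbb{A}^{#1}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}

\title{Structure of $\A{n}$-fibrations having free actions of unipotent groups of dimension $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

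\begin{document}
\maketitle

\begin{abstract}
We prove that a free action of an $(n-1)$-dimensional split unipotent group on an $\A{n}$-fibration over an arbitrary ring $R$ has a slice, provided that $R$ contains $\Q$ or the action is proper. The case $n=2$ removes the Noetherian hypothesis from a theorem of Babu and Das. Over a Noetherian normal domain containing $\Q$, only the generic fibre needs to be an affine space, with a weak condition on the fibres in codimension one. We also determine the rings over which properness can be omitted.
\end{abstract}

\section{Introduction}\label{Sec_Intro}

All rings are commutative and have an identity. For a ring $R$, we write $k(P)$ for the residue field at a prime ideal $P$, and $A=R^{[n]}$ if the $R$-algebra $A$ is a polynomial ring in $n$ variables. An \textit{$\A{n}$-fibration} over $R$ is a finitely generated flat $R$-algebra $A$ with $A\otimes_Rk(P)=k(P)^{[n]}$ for every $P$. An algebra $A$ is \textit{stably polynomial} if some $A^{[m]}$ is a polynomial ring over $R$. A locally nilpotent $R$-derivation ($R$-LND) $D$ of $A$ is \textit{fixed point free} if $D(A)$ generates the unit ideal, and a \textit{slice} of $D$ is an element $s$ with $D(s)=1$.

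Let an $R$-group scheme $G$ act on $A$, that is, on $X=\Spec A$ over $R$. The action is \textit{free} (respectively, \textit{proper}) if the map $G\times X\to X\times X$, $(g,x)\mapsto(gx,x)$, is a monomorphism (respectively, is proper). A \textit{slice} of the action is an equivariant morphism $X\to G$. When $\Q\subseteq R$, the $R$-LNDs of $A$ correspond to the actions of the additive group $\Ga$. The fixed point free ones correspond to the free actions, and the two notions of slice agree.

\medskip

Our starting point is the following question (\cite[Problem 1.1]{BabuDas}).

\begin{prob}\label{Prob}
Does every fixed point free $R$-LND of an $\A{2}$-fibration over a $\Q$-algebra $R$ have a slice?
\end{prob}

For the polynomial ring $R^{[2]}$, a positive answer was given by Rentschler (\cite{Ren}) over fields, by Daigle-Freudenburg (\cite{DF}) over UFDs and by Bhatwadekar-Dutta (\cite{BD}) over Noetherian domains. After work of Berson-van den Essen-Maubach (\cite{BEM}), van den Essen (\cite{Essen}) obtained it over all $\Q$-algebras. El Kahoui-Ouali (\cite{KO}) extended this to stably polynomial algebras. The strongest result known to us is due to Babu-Das (\cite[Theorem A]{BabuDas}), who deduced it from the polynomial case by means of Asanuma's structure theorem (\cite{Asa}).

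\begin{thm}\label{Thm_BabuDas}
If $R$ is a Noetherian $\Q$-algebra, then every fixed point free $R$-LND $D$ of an $\A{2}$-fibration $A$ over $R$ has a slice, and $\Ker(D)$ is an $\A{1}$-fibration. If $R$ is also a normal domain, then $A=\Sym_R(I)^{[1]}$ with $I$ an invertible ideal.
\end{thm}

For a single derivation this fails in relative dimension three, by an example of Winkelmann (\cite{Win}). There the known positive results require properness (see \cite{DFJ}, \cite{Kal}). On the other hand, when the base is a field and the orbits have codimension one, Derksen-van den Essen-Finston-Maubach (\cite[Theorem 2]{DEFM}) proved

\begin{thm}\label{Thm_DEFM}
Over an algebraically closed field of characteristic zero, let a unipotent group $G$ of dimension $n-1$ act freely on an $n$-dimensional factorial affine variety $X$ whose units are constant. Then $X$ is equivariantly isomorphic to $G\times\A{1}$.
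\end{thm}

Our first result extends Theorem \ref{Thm_BabuDas} to every base ring, every relative dimension and every characteristic (see Theorem \ref{Thm_A}). Split unipotent groups are defined in Section \ref{Sec_Prelim}. They include $\Ga^{n-1}$ and all unipotent groups coming from a field of characteristic zero.

\smallskip\noindent
\textbf{Theorem A:} Let $R$ be a ring and $A$ a flat $R$-algebra with $A\otimes_Rk(P)=k(P)^{[n]}$ for all $P\in\Spec R$. Assume that $A$ is finitely generated or that $R$ is Noetherian. Let a split unipotent group $G$ of dimension $n-1$ act freely on $A$. If $\Q\subseteq R$, or if the action is proper, then the action has a slice. Consequently $A=(A^G)^{[n-1]}$, and $A^G$ is flat over $R$ with fibres $k(P)^{[1]}$.

\medskip

For $n=2$ this answers Problem \ref{Prob} in full, and it also shows that the slice in Theorem \ref{Thm_BabuDas} exists without finite generation. An action with a slice is proper, so Theorem A characterizes the actions with a slice over any ring.

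Over a normal base, most of the hypothesis on the fibres turns out to follow from the existence of the action. Say that an affine algebra over a field satisfies \textit{condition} (L) if, over the algebraic closure, its spectrum is integral and dominates no smooth affine curve other than $\A{1}$. This is a variant of a condition used by Kaliman (\cite[Theorem 0.2]{Kal}). It holds for every geometrically unirational variety, singular or not, with only constant units over the algebraic closure. We prove (see Theorem \ref{Thm_B})

\smallskip\noindent
\textbf{Theorem B:} Let $R$ be a Noetherian normal domain containing $\Q$, with quotient field $K$. Let $A$ be a finitely generated faithfully flat $R$-algebra such that $A\otimes_RK=K^{[n]}$ and the fibres over the primes of height one satisfy (L). Then every free action on $A$ of a split unipotent group of dimension $n-1$ has a slice. If such an action exists, then $A=\Sym_R(I)^{[n-1]}$ for an invertible ideal $I$.

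\medskip

Here the fibres over primes of height at least two are only required to be non-empty. The statement is modelled on the criteria of Kambayashi-Miyanishi (\cite{KM}) and Dutta (\cite{Dutta}) for $\A{1}$-bundles.

Lastly, we find exactly when properness can be dropped (see Theorem \ref{Thm_C}). It cannot be dropped for $\Z^{[2]}$, for instance.

\smallskip\noindent
\textbf{Theorem C:} For a ring $R$, the following are equivalent.
\begin{enumerate}
\item[(I)] Every prime $P$ of $R$ with $\operatorname{char}k(P)>0$ is a minimal prime.
\item[(II)] For all $n\ge2$, every free action of a split unipotent group of dimension $n-1$ on an $\A{n}$-fibration over $R$ has a slice.
\item[(III)] Every free $\Ga$-action on $R^{[2]}$ has a slice.
\end{enumerate}

The proofs use neither Theorem \ref{Thm_BabuDas} nor Asanuma's theorem. Section \ref{Sec_Prelim} collects definitions and quoted results. Section \ref{Sec_DVR} gives criteria for the existence of a slice and treats fields and discrete valuation rings (DVRs). Section \ref{Sec_Main} contains the proofs of the three theorems, and Section \ref{Sec_Examples} tests their hypotheses on examples.

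\section{Preliminaries}\label{Sec_Prelim}

We fix the terminology and state the results that we borrow.

\subsection*{Notation:}
Throughout, $n\ge2$ and $d=n-1$. For $R$-algebras $A$ and $S$ we write

\smallskip
$\begin{array}{lll}
A_S&:&A\otimes_RS.\\
A_P&:&A\otimes_RR_P,\text{ for }P\in\Spec R.\\
K&:&\text{The quotient field }\Frac R,\text{ when $R$ is a domain}.\\
A^G&:&\text{The ring of invariants of an action of $G$ on $A$}.\\
\Omega^n_R(A)&:&\text{The $n$-th exterior power of the module of differentials }\Omega_R(A).
\end{array}$

\subsection*{Definitions:}
A \textit{split unipotent group of dimension $d$} over $R$ is a group scheme structure on $\A{d}_R$, with the origin as identity, whose law has the form
\[
(gh)_i=g_i+h_i+q_i(g,h),\qquad q_i\in R[g_1,\dots,g_{i-1},h_1,\dots,h_{i-1}].
\]
From now on $G$ always denotes such a group, of dimension $d=n-1$. The first $i$ coordinates define a quotient group $G_i$ of $G$. Formulas involving points are meant for points with values in arbitrary $R$-algebras.

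\medskip

An action of $G$ on $A$ gives $R$-derivations $D_1,\dots,D_d$ of $A$, defined by $(D_ia)(x)=\frac{\partial}{\partial g_i}a(gx)|_{g=0}$. For $\ul a=(a_1,\dots,a_d)\in A^d$ put
\[
\Delta(\ul a)=\det(D_ia_j).
\]
The action is free if and only if the stabilizer group schemes of all geometric points are trivial. The elements $\Delta(\ul a)$ generate the unit ideal if and only if these stabilizers have zero Lie algebra. Hence they generate the unit ideal for every free action. The converse holds if $\Q\subseteq R$, since a unipotent group in characteristic zero has no non-trivial finite subgroup. An action is free and proper if and only if $G\times X\to X\times X$ is a closed immersion. Freeness and properness are preserved by base change.

\medskip

A finitely generated algebra $E$ over a field $k$ with algebraic closure $\bar k$ satisfies \textit{condition} (L) if $E\otimes_k\bar k$ is a domain and each of its finitely generated normal one-dimensional $\bar k$-subalgebras is $\bar k^{[1]}$. The units of $E\otimes_k\bar k$ are then constant, since $\bar k[w,w^{-1}]\ne\bar k^{[1]}$. By L\"uroth's theorem, (L) holds whenever $E\otimes_k\bar k$ is a unirational domain with constant units. In particular it holds for $E=k^{[n]}$.

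\subsection*{Preliminary results:}
The first result is due to Abhyankar-Eakin-Heinzer (\cite[Theorem 4.1]{AEH}).

\begin{thm}\label{AEH}
Let $k$ be a field and $C$ a $k$-subalgebra of $k^{[n]}$ which is a UFD of transcendence degree one. Then $C=k^{[1]}$.
\end{thm}

The next is by Seidenberg (\cite{Sei}).

\begin{thm}\label{Seid}
Every derivation of a Noetherian domain containing $\Q$ extends to a derivation of its normalization.
\end{thm}

For non-Noetherian rings we need a theorem of Raynaud-Gruson (\cite[I, Corollaire 3.4.7]{RG}).

\begin{thm}\label{RG}
A finitely generated flat algebra over a domain is finitely presented.
\end{thm}

We use the following properties of the relative dualizing sheaf (see \cite[\S3.5]{Con}, in particular Theorem 3.5.1).

\begin{thm}\label{Dual}
Let $U\to S$ be a flat morphism of finite type between Noetherian affine schemes, with Cohen-Macaulay fibres of pure dimension $n$. Then there is a coherent sheaf on $U$ which is flat over $S$ and restricts to $\Omega^n_{U/S}$ on the smooth locus of the morphism.
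\end{thm}

To identify rings of invariants we use results of Dutta (\cite[Theorem 3.4]{Dutta}) and Hamann (\cite[Theorem 2.8]{Ham}), in this order.

\begin{thm}\label{DH}
Let $R$ be a Noetherian ring and $C$ an $R$-algebra.
\begin{enumerate}
\item[\rm(I)] Suppose that $R$ is a normal domain, $C$ is finitely generated and faithfully flat, and $C_\p=R_\p^{[1]}$ for all primes $\p$ of height at most one. Then $C=\Sym_R(I)$ for an invertible ideal $I$.
\item[\rm(II)] If $\Q\subseteq R$ and $C^{[m]}=R^{[m+1]}$, then $C=R^{[1]}$.
\end{enumerate}
\end{thm}

Finally, we record two standard facts about normal domains.

\begin{lem}\label{Lem_normal}
Let $R$ be a Noetherian normal domain which is not a field.
\begin{enumerate}
\item[\rm(I)] If $M$ is a flat $R$-module and $I$ a divisorial fractional ideal, then $IM=\bigcap_{\operatorname{ht}\p=1}I_\p M_\p$ inside $M\otimes_RK$.
\item[\rm(II)] If $(R,\m)$ is local, then $R$ is the intersection of the DVRs of $K$ dominating $R$.
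\end{enumerate}
\end{lem}
\begin{proof}
For (I), tensor the injection $K/I\to\bigoplus_\p K/I_\p$ with $M$.

For (II), let $z\in K\setminus R$. Since $z$ is not integral over $R$, the ideal $(\m,z^{-1})$ of $R[z^{-1}]$ lies in a prime ideal. The local ring of this prime is dominated by a DVR of $K$ (\cite[II, 7.1.7]{EGA}). That DVR dominates $R$ and does not contain $z$.
\end{proof}

\section{Structure of algebras having free actions over fields and DVRs}\label{Sec_DVR}

We first turn the existence of a slice into a linear problem, by the usual cocycle argument. Let $G$ act on $X=\Spec A$. Consider the complex of $R$-modules
\[
\mathcal C:\quad A\xrightarrow{\ \partial\ }\mathcal O(G\times X)\xrightarrow{\ \partial\ }\mathcal O(G\times G\times X),
\]
where
\[
(\partial a)(g,x)=a(gx)-a(x),\qquad(\partial z)(g,h,x)=z(g,hx)-z(gh,x)+z(h,x).
\]
For an $R$-module $N$, let $H(N)$ be the cohomology of $\mathcal C\otimes_RN$ at the middle term. For an $R$-algebra $S$, the complex $\mathcal C\otimes_RS$ is the one attached to $A_S$, and $H(S)=H(R)\otimes_RS$ if $S$ is flat. The terms of $\mathcal C$ are polynomial rings over $A$. So if $A$ is flat over $R$, a short exact sequence $0\to N'\to N\to N''\to0$ gives an exact sequence
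\begin{equation}\label{half}
H(N')\longrightarrow H(N)\longrightarrow H(N'').
\end{equation}

\begin{lem}\label{Lem_H}
Let $G$ act on an $R$-algebra $A$.
\begin{enumerate}
\item[\rm(I)] If $\ul s=(s_1,\dots,s_d)$ is a slice, then $A=A^G[\ul s]=(A^G)^{[d]}$ and $\Delta(\ul s)=1$. Moreover, $(A_S)^G=A^G\otimes_RS$ for every $R$-algebra $S$.
\item[\rm(II)] A slice exists if and only if $H(R)=0$. In particular, its existence can be checked after localizing at the maximal ideals of $R$, and after faithfully flat base change.
\end{enumerate}
\end{lem}
\begin{proof}
(I) Let $Z$ be the fibre of $\ul s$ over the identity. The map $x\mapsto(\ul s(x),\ul s(x)^{-1}x)$ is an equivariant isomorphism $X\to G\times Z$. This gives the assertions on $A$ and on the invariants. By the form of the group law, the matrix $(D_is_j)$ is triangular with diagonal entries $1$.

\smallskip
(II) Let $\ul s$ be a slice and $z$ a cocycle. Put $a(x)=z(\ul s(x),\ul s(x)^{-1}x)$. The cocycle identity gives $a(gx)=z(g,x)+a(x)$, so $z=\partial a$.

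Conversely, let $H(R)=0$. Suppose that an equivariant map $s'=(s_1,\dots,s_{i-1}):X\to G_{i-1}$ has been constructed. Associativity in $G_i$ says that $z(g,x)=g_i+q_i(g,s'(x))$ is a cocycle. Writing $z=\partial s_i$, we get an equivariant map $(s',s_i):X\to G_i$. After $d$ steps we have a slice.
\end{proof}

\begin{rem}\label{Rem_theta}
Suppose that $\ul s$ is a slice and $A^G=R[u]=R^{[1]}$. Then $\eta=du\wedge ds_1\wedge\dots\wedge ds_d$ is a basis of $\Omega^n_R(A)$. For $\ul a\in A^d$, the formula
\[
db\wedge da_1\wedge\dots\wedge da_d=\theta_{\ul a}(b)\,\eta
\]
defines an $R$-derivation $\theta_{\ul a}$ of $A$. We have $D_ia_j=\sum_lD_i(s_l)\,\partial a_j/\partial s_l$ and $\Delta(\ul s)=1$. Therefore
\[
\theta_{\ul a}(u)=\Delta(\ul a),\qquad\theta_{\ul a}(a_j)=0.
\]
Taking for $\ul a$ a second slice, we see that $\eta$ depends on $u$ but not on $\ul s$.
\end{rem}

The next lemma replaces Noetherian induction.

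\begin{lem}\label{Lem_Zorn}
Let $G$ act on a flat $R$-algebra $A$ without a slice. Then there is a prime $P$ of $R$ such that $A/PA$ has no slice, while $A/IA$ has a slice for every ideal $I\supsetneq P$.
\end{lem}
\begin{proof}
A slice consists of $d$ elements subject to $d$ equations. So if it exists modulo the union of a chain of ideals, it exists modulo one of them. By Zorn's lemma there is an ideal $P$ maximal among those for which $A/PA$ has no slice, and $P\neq R$. Replace $R$ by $R/P$. Suppose that $a\in R$ is a non-zero zero divisor. Applying \eqref{half} to
\[
0\to R/\operatorname{Ann}(a)\to R\to R/aR\to0
\]
gives $H(R)=0$, a contradiction. Thus $P$ is prime.
\end{proof}

The following criterion will let us pass from DVRs to normal domains.

\begin{lem}\label{Lem_crit}
Let $G$ act on a flat algebra $A$ over a Noetherian normal domain $R$, and let $u\in A^G$. Suppose that
\begin{enumerate}
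\item[\rm(I)] $A_\p$ has a slice and $A_\p^G=R_\p[u]$, for every prime $\p$ of height at most one;
\item[\rm(II)] the image of $u$ in $A\otimes_Rk(P)$ is transcendental over $k(P)$, for every prime $P$.
\end{enumerate}
Then $A$ has a slice.
\end{lem}
\begin{proof}
We may assume that $R$ is not a field. By (II), $B=R[u]$ is a polynomial ring and $B/PB\to A/PA$ is injective for every prime $P$. Hence the $R$-module $M=A/B$ satisfies $\operatorname{Tor}_1^R(M,R/P)=0$ for every $P$. As $R$ is Noetherian, $M$ is flat.

Let $z$ be a cocycle. Since $H(K)=0$, we have $rz=\partial a$ with $0\ne r\in R$ and $a\in A$. For $\p$ of height one, $z=\partial a_\p$ with $a_\p\in A_\p$, and then $a-ra_\p\in A_\p^G=B_\p$. So the class of $a$ in $M$ lies in $\bigcap_\p rM_\p$, which is $rM$ by Lemma \ref{Lem_normal}. Write $a=b+ra'$ with $b\in B$ and $a'\in A$. Then $rz=r\,\partial a'$, whence $z=\partial a'$. Thus $H(R)=0$.
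\end{proof}

In characteristic zero the next statement is essentially contained in Theorem \ref{Thm_DEFM}. We adapt the proof in \cite{DEFM} to an arbitrary field.

\begin{prop}\label{Prop_field}
Let $k$ be a field and let $G$ act freely on $A=k^{[n]}$. Then the action has a slice and $A^G=k^{[1]}$.
\end{prop}
\begin{proof}
Invariants commute with field extension. Over $\bar k$ all orbits have dimension $n-1$, so by Rosenlicht's theorem the field of invariant rational functions has transcendence degree one. It is the quotient field of the ring of invariants. Indeed, the ideal of denominators of an invariant function is $G$-stable, and so contains a non-zero invariant because $G$ is unipotent. Thus $A^G$ has transcendence degree one. Comparing degrees in $g$ of the polynomials $a(gx)$ shows that $A^G$ is factorially closed in $A$, hence a UFD. By Theorem \ref{AEH}, $A^G=k[u]$.

To find a slice we may assume that $k=\bar k$. Each $u-c$ with $c\in k$ is irreducible in $A$. So $u:X\to\A{1}$ is faithfully flat, and its closed fibres are integral of dimension $n-1$. Every orbit in such a fibre is dense and open in it. Hence the fibre is a single orbit, isomorphic to $G$ by freeness.

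The monomorphism $G\times X\to X\times_{\A{1}}X$ of flat $\A{1}$-schemes is therefore an isomorphism over each closed point of $\A{1}$. By the fibrewise criterion it is flat, so it is an open immersion. Its image contains all closed points, so it is an isomorphism. This means that the $k[u]$-algebra $A$ acquires a slice after the faithfully flat base change $k[u]\to A$. Now apply Lemma \ref{Lem_H}.
\end{proof}

We come to the principal result of the section. The algebra $A$ in it is not assumed to be finitely generated.

\begin{prop}\label{Prop_DVR}
Let $V$ be a DVR with uniformizer $\pi$, quotient field $K$ and residue field $k$. Let $G$ act freely on a flat $V$-algebra $A$ with $A_K=K^{[n]}$, and put $\bar A=A/\pi A$. Assume one of the following.
\begin{enumerate}
\item[\rm(a)] $\operatorname{char}k=0$, and $\bar A$ is a finitely generated $k$-algebra of dimension $n$ satisfying {\rm(L)}.
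\item[\rm(b)] $\bar A=k^{[n]}$, and the action is proper.
\end{enumerate}
Then the action has a slice and $A^G=V^{[1]}$.
\end{prop}
\begin{proof}
The ring $A$ is a domain in which $\pi$ is prime. Let $O=A_{\pi A}$, so that $A=A_K\cap O$. If $x_1,\dots,x_n\in A$ lift a transcendence basis of $\bar A$, then $O$ dominates the DVR $V[x_1,\dots,x_n]_{(\pi)}$, and the extension of quotient fields is finite. By the Krull-Akizuki theorem $O$ is Noetherian. Hence $O$ is a DVR with uniformizer $\pi$.

\medskip
\ul{Step 1: the invariants of $A$.} By Proposition \ref{Prop_field}, $A_K$ has a slice and $A_K^G=K[u]$, where we may take $u\in A$. If the residue $\bar u$ is algebraic over $k$, then $\bar u\in k$, because $\bar A$ is geometrically integral. In that case replace $u$ by $(u-c)/\pi$, where $c\in V$ lifts $\bar u$.

This process stops. Otherwise the original $u$ is congruent to an element of $V$ modulo every power of $\pi$, and the same then holds for every element of $V[u]$. It follows that the DVR $O\cap K(u)$ has residue field $k$. Since $\Frac A$ has transcendence degree $n-1$ over $K(u)$, the residue field of $O$ would have transcendence degree at most $n-1$ over $k$, which is false.

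So we may assume that $\bar u$ is transcendental over $k$. Then $A^G=A\cap K[u]=V[u]$. We claim that
\begin{equation}\label{claim}
\bar A^G=k[\bar u].
\end{equation}

\ul{Step 2: proof of the claim under (a).} Let $\ul a\in A^d$ be such that $\Delta(\ul a)\notin\pi A$. Since $\operatorname{char}k=0$, the differential $d\bar u$ is non-zero in $\Omega_k(\Frac\bar A)$. Pairing with the $D_i$, which kill $\bar u$, shows that $d\bar u,d\bar a_1,\dots,d\bar a_d$ are linearly independent. So $\bar u,\bar a_1,\dots,\bar a_d$ is a transcendence basis, and $O$ dominates $O_0=V[u,\ul a]_{(\pi)}$.

The ring $O$ is a localization of the integral closure of $O_0$ in a finite separable extension. Both rings have uniformizer $\pi$, and the residue extension is separable. Hence $\Omega_{O_0}(O)=0$, so $du,da_1,\dots,da_d$ generate $\Omega_V(O)$. The derivation $\theta_{\ul a}$ of $A_K$ from Remark \ref{Rem_theta} sends $u,a_1,\dots,a_d$ into $O$. It therefore preserves $O$, and so it preserves $A=A_K\cap O$.

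By freeness, the residues of the elements $\theta_{\ul a}(u)=\Delta(\ul a)$ generate the unit ideal of $\bar A$. A suitable linear combination of the $\theta_{\ul a}$ thus gives a $\bar k$-derivation $\theta$ of $E=\bar A\otimes_k\bar k$ with
\[
\theta(\bar u)=1.
\]

Every $c\in E^G$ is algebraic over $\bar k(\bar u)$. Otherwise $dc,d\bar u,d\bar a_1,\dots,d\bar a_d$, with $\ul a$ as above, would be $n+1$ independent differentials.

Next, $E$ is normal. The conductor of its normalization is a non-zero $G$-stable ideal, so it contains a non-zero invariant, and hence a non-zero polynomial in $\bar u$. By Theorem \ref{Seid} the conductor is also stable under $\theta$. Applying $\theta$ repeatedly, we find that it contains $1$.

Now let $c\in E^G$. The normalization of $\bar k[\bar u,c]$ lies in $E$, so by (L) it equals $\bar k[v]$ for some $v$. Write $\bar u=f(v)$. Then $f'(v)\theta(v)=1$. So $f'(v)$ is a unit of $E$, hence a constant, and $\deg f=1$. Thus $c\in\bar k[\bar u]$. We get $E^G=\bar k[\bar u]$, and \eqref{claim} follows.

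\medskip
\ul{Step 3: proof of the claim under (b).} The map $\psi:A\otimes_VA\to\mathcal O(G\times X)$ is surjective. Over $K$ its kernel is generated by $\delta=u\otimes1-1\otimes u$, because $X_K=G\times\Spec K[u]$. In the domain $A\otimes_VA$ the element $\pi$ is prime and does not divide $\delta$. Hence $\Ker(\psi)=(\delta)$. Since $\psi$ is surjective, the kernel of its reduction modulo $\pi$ is generated by $\bar\delta$.

By Proposition \ref{Prop_field}, $\bar A^G=k[v]$ for a variable $v$ of $\bar A$. Write $\bar u=f(v)$. The element $v\otimes1-1\otimes v$ lies in the kernel of the reduction, so it is divisible by $f(v)\otimes1-1\otimes f(v)$. This forces $\deg f=1$, which proves \eqref{claim}.

\medskip
\ul{Step 4: the slice.} Let $z$ be a cocycle. Since $H(K)=0$, we can write $\pi^mz=\partial a$ with $a\in A$ and $m\geq0$ minimal. If $m>0$, then $\bar a\in\bar A^G$. By \eqref{claim}, $a=b+\pi a'$ with $b\in V[u]$, so $\pi^{m-1}z=\partial a'$, against minimality. Hence $m=0$, and $H(V)=0$.
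\end{proof}

\section{Structure of $\A{n}$-fibrations having free unipotent actions}\label{Sec_Main}

We begin with the special case of Theorem A to which the others will be reduced.

\begin{prop}\label{Prop_complete}
Let $(R,\m,k)$ be a complete Noetherian normal local domain, and $A$ a flat $R$-algebra with $A\otimes_Rk(P)=k(P)^{[n]}$ for all $P$. Let $G$ act freely on $A$. If $\Q\subseteq R$ or the action is proper, then the action has a slice.
\end{prop}
\begin{proof}
By Proposition \ref{Prop_field} we may assume that $R$ is not a field. By the same proposition we can choose $x_1,\dots,x_n\in A$ with
\[
A/\m A=k[\bar x_1,\dots,\bar x_n],\qquad(A/\m A)^G=k[\bar x_1].
\]
For every $j$, the map $(R/\m^j)[T_1,\dots,T_n]\to A/\m^jA$, $T_i\mapsto x_i$, is an isomorphism. Indeed, it is one modulo the nilpotent ideal $\m/\m^j$, and its target is flat over $R/\m^j$. Passing to the limit of the inverse maps, we get an $R$-algebra homomorphism
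\[
\iota:A\longrightarrow R[[T]]=R[[T_1,\dots,T_n]],\qquad\iota(x_i)=T_i.
\]
For each $R$-algebra $S$ it induces $\iota_S:A_S\to S[[T]]$. Let $\lambda_0(a)$ be the constant term of $\iota_S(a)$, and $\lambda_1(a)$ its coefficient of $T_1$. For every prime $P$ the map $\iota_{k(P)}$ is injective, since its source is $k(P)^{[n]}$ and its image contains $n$ algebraically independent elements.

Let $V$ be a DVR of $K$ dominating $R$, with residue field $k'$. By Proposition \ref{Prop_DVR}, $A_V$ has a slice and $A_V^G=V[u_V]$ for some $u_V$. By Lemma \ref{Lem_H}(I), the residue of $u_V$ generates $(A_{k'})^G=k'[\bar x_1]$. Hence $\lambda_1(u_V)$ is a unit of $V$, and we may arrange that
\[
\lambda_0(u_V)=0,\qquad\lambda_1(u_V)=1.
\]
Two generators of $A_K^G=K^{[1]}$ differ by an affine substitution, so at most one generator satisfies these two equations. Thus $u=u_V\in A_K$ does not depend on $V$. The coefficients of $\iota_K(u)$ lie in every $V$, so $\iota_K(u)\in R[[T]]$ by Lemma \ref{Lem_normal}(II).

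Now let $\p$ be a prime of height one. By Proposition \ref{Prop_DVR}, $A_\p$ has a slice and $A_\p^G=R_\p[u_\p]$. Write $u_\p=\alpha u+\beta$ with $\alpha,\beta\in K$. Then $\alpha=\lambda_1(u_\p)$ and $\beta=\lambda_0(u_\p)$ lie in $R_\p$, and
\[
\iota_{R_\p}(u_\p-\beta)=\alpha\,\iota_K(u).
\]
If $\alpha\in\p R_\p$, then the injective map $\iota_{k(\p)}$ kills the residue of $u_\p-\beta$. This is impossible, as that residue is a variable of $A\otimes_Rk(\p)$. Therefore $\alpha$ is a unit and $A_\p^G=R_\p[u]$.

By Lemma \ref{Lem_normal}(I), $u\in\bigcap_\p A_\p=A$. Since $\lambda_1(u)=1$, the image of $u$ in $k(P)[[T]]$ is non-constant for every prime $P$, hence transcendental over $k(P)$. Lemma \ref{Lem_crit} now gives a slice.
\end{proof}

We can now establish Theorem A.

\begin{thm}\label{Thm_A}
Let $A$ be a flat $R$-algebra with $A\otimes_Rk(P)=k(P)^{[n]}$ for all $P\in\Spec R$, and assume that $R$ is Noetherian or $A$ is finitely generated. Let $G$ act freely on $A$. If $\Q\subseteq R$ or the action is proper, then the action has a slice, $A=(A^G)^{[n-1]}$, and $A^G$ is flat with fibres $k(P)^{[1]}$. If $A$ is finitely generated, then $A^G$ is an $\A{1}$-fibration.
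\end{thm}
\begin{proof}
Suppose that a slice exists. Then $A=(A^G)^{[n-1]}$, so $A^G$ is flat, and it is finitely generated if $A$ is. Its fibres are given by Lemma \ref{Lem_H}(I) and Proposition \ref{Prop_field}. It remains to find the slice. Suppose that there is none.

\medskip
\ul{Case 1: $R$ is Noetherian.} By Lemma \ref{Lem_H}(II) we may assume that $R$ is complete local. By Lemma \ref{Lem_Zorn} we may further assume that $R$ is a domain and that $H(R/I)=0$ for all ideals $I\ne0$. The normalization $R'$ of $R$ is a complete Noetherian local domain, finite over $R$. So $H(R')=0$ by Proposition \ref{Prop_complete}.

We conclude as in the proof of Chevalley's affineness theorem. Choose $0\ne r\in R$ with $rR'\subseteq R$. The ideal $I=rR'$ is isomorphic to $R'$ as an $R$-module, so $H(I)=0=H(R/I)$. By \eqref{half}, $H(R)=0$, a contradiction.

\medskip
\ul{Case 2: $A$ is finitely generated.} By Lemma \ref{Lem_Zorn} we may assume that $R$ is a domain. Then $A$ is finitely presented, by Theorem \ref{RG}.

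For a prime $P$, the field $k(P)$ is the filtered colimit of the rings $(R/I)[1/f]$, where $I\subseteq P$ is finitely generated and $f\notin P$. By finite presentation, $A$ becomes a polynomial ring in $n$ variables over one of these rings. The spectra of such rings are open in the constructible topology of $\Spec R$, which is compact. So there are finitely many rings $S_j=(R/I_j)[1/f_j]$, with $I_j$ finitely generated, such that $\coprod_j\Spec S_j\to\Spec R$ is surjective and $A_{S_j}=S_j^{[n]}$.

Write $R$ as the union of its finitely generated subalgebras, over $\Q$ if $\Q\subseteq R$ and over $\Z$ otherwise. By \cite[IV, 8.8.2]{EGA}, the group $G$, the algebra $A$, the action, the ideals $I_j$, the elements $f_j$ and the isomorphisms $A_{S_j}=S_j^{[n]}$ are defined over one such subalgebra $R_0$. Let $A_0$ be the model of $A$. By \cite[IV, 8.10.5 and 11.2.6]{EGA}, we may enlarge $R_0$ so that $A_0$ is flat, the action on $A_0$ is free, and the spectra of the models of the $S_j$ cover $\Spec R_0$. If the given action is proper, we may also arrange that the action on $A_0$ is proper.

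All fibres of $A_0$ are now polynomial rings in $n$ variables. By Case 1, $A_0$ has a slice. So $A=A_0\otimes_{R_0}R$ has one, a contradiction.
\end{proof}

In the language of derivations we get the following. Its case $n=2$ answers Problem \ref{Prob}.

\begin{cor}\label{Cor_LND}
Let $R$ be any ring containing $\Q$ and $A$ an $\A{n}$-fibration over $R$. Let $D_1,\dots,D_{n-1}$ be commuting $R$-LNDs of $A$ such that the determinants $\det(D_ia_j)$, with $a_1,\dots,a_{n-1}\in A$, generate the unit ideal. Then $C=\bigcap_i\Ker(D_i)$ is an $\A{1}$-fibration over $R$, and
\[
A=C[s_1,\dots,s_{n-1}]=C^{[n-1]},\qquad D_i=\partial/\partial s_i,
\]
for suitable $s_i\in A$. If $A$ is stably polynomial, then $C=R^{[1]}$ and $A=R^{[n]}$.
\end{cor}
\begin{proof}
The $D_i$ define a free action of $\Ga^{n-1}$, so the first part follows from Theorem \ref{Thm_A}. If $A$ is stably polynomial, then $C^{[m]}=R^{[m+1]}$ for some $m$. In particular $C$ is finitely presented. So $C$ and this isomorphism are defined over a finitely generated $\Q$-subalgebra of $R$, where Theorem \ref{DH}(II) applies.
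\end{proof}

Next we turn to Theorem B.

\begin{thm}\label{Thm_B}
Let $R$ be a Noetherian normal domain containing $\Q$, and $A$ a finitely generated faithfully flat $R$-algebra. Suppose that $A_K=K^{[n]}$ and that $A\otimes_Rk(\p)$ satisfies {\rm(L)} for every prime $\p$ of height one. If $G$ acts freely on $A$, then the action has a slice and $A^G=\Sym_R(I)$ for an invertible ideal $I$. In particular, $A=\Sym_R(I)^{[n-1]}$.
\end{thm}
\begin{proof}
By Proposition \ref{Prop_field} we may assume that $R$ is not a field. For $\p$ of height one, $A_\p$ is a finitely generated faithfully flat domain over a DVR, so its closed fibre has dimension $n$. Propositions \ref{Prop_field} and \ref{Prop_DVR} give
\begin{equation}\label{codim1}
A_\p\text{ has a slice and }A_\p^G=R_\p^{[1]},\quad\text{whenever }\operatorname{ht}\p\le1.
\end{equation}
By Theorem \ref{DH}(I), it is enough to produce a slice. For this we use only \eqref{codim1}, finite generation, faithful flatness and freeness.

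\medskip
\ul{Step 1: reduction to the case of a retraction.} The ring $A=\bigcap_{\operatorname{ht}\p=1}A_\p$ is a Noetherian normal domain. Let $\m$ be a maximal ideal of $R$, and $R'$ the localization of $A$ at a prime lying over $\m$. Then $R'$ is faithfully flat over $R_\m$, so it suffices to find a slice of $A_{R'}$. By going down, a prime of $R'$ of height at most one contracts to such a prime of $R$. Hence \eqref{codim1} holds for $A_{R'}$ over $R'$. Multiplication gives an $R'$-algebra map $A_{R'}\to R'$. We may thus assume that $(R,\m)$ is local and that there is an $R$-algebra map $\sigma:A\to R$.

Choose $u$ with $A_K^G=K[u]$ and $\sigma(u)=0$. Let $\ul s$ be a slice of $A_K$, and put $\eta=du\wedge ds_1\wedge\dots\wedge ds_d$. For $\p$ of height one, choose a generator of $A_\p^G$ killed by $\sigma$. It has the form $c_\p u$ with $c_\p\in K^*$. By finite generation, $A[1/r]=R[1/r][u,\ul s]$ for some $r\ne0$. So $c_\p$ is a unit of $R_\p$ for all but finitely many $\p$. Therefore $J=\bigcap_\p c_\p R_\p$ is a divisorial fractional ideal with $J_\p=c_\p R_\p$. By Remark \ref{Rem_theta},
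\begin{equation}\label{omega}
\Omega^n_{R_\p}(A_\p)=J_\p A_\p\,\eta\qquad(\operatorname{ht}\p=1).
\end{equation}

\ul{Step 2: $J$ is principal.} Let $Q$ be a prime of $A$ minimal over $\m A$, and let $O=A_Q$. Then $O$ is faithfully flat over $R$, and $O/\m O$ is Artinian, hence Cohen-Macaulay. The Cohen-Macaulay locus of a flat morphism of finite type is open, and the relative dimension is locally constant on it (\cite[IV, 12.1.1]{EGA}). So $Q$ has an affine neighbourhood whose fibres over $R$ are Cohen-Macaulay of pure dimension $n$.

Let $\omega$ be the stalk at $Q$ of the sheaf given by Theorem \ref{Dual}. It is flat over $R$. Since $A_\p$ is smooth over $R_\p$ for $\operatorname{ht}\p\le1$, we have $\omega\subseteq\omega\otimes_RK=O_K\,\eta$, and \eqref{omega} gives $\omega_\p=J_\p O_\p\,\eta$. Applying Lemma \ref{Lem_normal}(I) first to $\omega$ and then to $O$, we obtain
\[
\omega=\bigcap_{\operatorname{ht}\p=1}\omega_\p=\bigcap_{\operatorname{ht}\p=1}J_\p O_\p\,\eta=JO\,\eta\cong J\otimes_RO.
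\]
So $J\otimes_RO$ is flat over $R$. As $O$ is faithfully flat, $J$ is flat over $R$, and hence principal.

After rescaling $u$ we may assume that $J=R$. Then $A_\p^G=R_\p[u]$ for all $\p$ of height at most one, and $u\in\bigcap_\p A_\p=A$.

\medskip
\ul{Step 3: $u$ is transcendental on every fibre.} Let $\ul a\in A^d$. By \eqref{omega}, the derivation $\theta_{\ul a}$ of $A_K$ preserves each $A_\p$ with $\operatorname{ht}\p=1$, so it preserves $A$. It therefore acts on every fibre $A\otimes_Rk(P)$, and these fibres are non-zero.

Suppose that the image $\bar u$ of $u$ in one of them satisfies $f(\bar u)=0$, where $f$ is a non-zero polynomial over $k(P)$ of least degree. Applying $\theta_{\ul a}$ gives $f'(\bar u)\Delta(\ul a)=0$ for all $\ul a$. By freeness, $f'(\bar u)=0$. In characteristic zero this contradicts the choice of $f$.

Both hypotheses of Lemma \ref{Lem_crit} now hold, so the action has a slice.
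\end{proof}

It remains to prove Theorem C. In Winkelmann's example (\cite{Win}), the orbit space of one fibre is a non-trivial covering of its image under the global invariants. We obtain the same effect in one dimension less from the Artin-Schreier covering of the line. The construction is akin to the examples of monomorphisms of group schemes that are not immersions (cf.\ \cite[Exp.\ XVI]{SGA3}).

\begin{thm}\label{Thm_C}
For a ring $R$, the following are equivalent.
\begin{enumerate}
\item[\rm(I)] Every prime $P$ of $R$ with $\operatorname{char}k(P)>0$ is a minimal prime.
\item[\rm(II)] For all $n\ge2$, every free action of a split unipotent group of dimension $n-1$ on an $\A{n}$-fibration over $R$ has a slice.
\item[\rm(III)] Every free $\Ga$-action on $R^{[2]}$ has a slice.
\end{enumerate}
\end{thm}
\begin{proof}
\ul{(I) $\Longrightarrow$ (II):} By Lemmas \ref{Lem_Zorn} and \ref{Lem_H}(II), it suffices to find a slice over each ring $(R/Q)_P$, where $Q\subseteq P$ are primes. By (I), such a ring contains $\Q$ or is a field. Apply Theorem \ref{Thm_A} or Proposition \ref{Prop_field}, respectively.

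\medskip
\ul{(II) $\Longrightarrow$ (III):} This is a special case.

\medskip
\ul{(III) $\Longrightarrow$ (I):} Suppose that a non-minimal prime contains the prime number $p$. We first find primes $Q\subsetneq P$ and an element $\pi\in P\setminus Q$ such that every prime containing $\pi$ contains $p$.

If there are primes $Q\subset P$ with $p\in P\setminus Q$, take $\pi=p$. Otherwise $p$ is nilpotent in the localization at each prime containing it. The closed set of these primes is then also open, so it is the set where some idempotent $e$ equals $1$. Choose $Q\subsetneq P$ in this set and $\pi_0\in P\setminus Q$, and take $\pi=e\pi_0+1-e$.

Let $h(x)=x-x^p$. Define a $\Ga$-action on $R[x,y]$ by
\[
t\cdot(x,y)=\Big(x+\pi t,\ y+\frac{h(x+\pi t)-h(x)}{\pi}\Big).
\]
The quotient is computed over $\Z$, with $\pi$ treated as an indeterminate. The axioms of an action hold there, so they hold over $R$. Over a field in which $\pi\ne0$, the first coordinate shows that the stabilizers are trivial. Over a field in which $\pi=0$ we also have $p=0$, and the action is $(x,y)\mapsto(x,y+t)$. So the action is free.

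Suppose that it has a slice. Let $S=(R/Q)_P$, with quotient field $F$ and residue field $k$. The element $u=h(x)-\pi y$ is invariant and $F[x,y]=F[x,u]$, so $F[x,y]^{\Ga}=F[u]$. If a polynomial $f$ over $F$ satisfies $f(u)\in S[x,y]$, then setting $y=0$ gives $f(h(x))\in S[x]$. Since $h$ has leading coefficient $-1$, the coefficients of $f$ lie in $S$. Thus $S[x,y]^{\Ga}=S[u]$. Lemma \ref{Lem_H}(I) now gives
\[
k[x]=k[x,y]^{\Ga}=k[x-x^p],
\]
which is absurd.
\end{proof}

\begin{rem}
A Noetherian ring satisfies (I) if and only if it is the product of a $\Q$-algebra and an Artinian ring. For $R=\Z$ and $\pi=p=2$, the action above is
\[
t\cdot(x,y)=(x+2t,\ y+t-2xt-2t^2).
\]
It has a slice over every field, and none over $\Z$.
\end{rem}

\section{Examples}\label{Sec_Examples}

We close with three examples on the remaining hypotheses. The first concerns flatness in Theorem A, and faithful flatness and condition (L) in Theorem B.

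\begin{ex}
Let $S=\Q[a,b]$, $B=S[x,y]/(ay-bx-1)$ and $A=B[z]$. The $S$-LND $D=a\partial_x+b\partial_y$ of $A$ is fixed point free. Inverting $a$ and $b$ in turn shows that $\Ker(D)=S[z]$. Since $(a,b)A=A$, the ring $A$ is not a polynomial ring over $S[z]$. So $D$ has no slice in $A$, and hence none in $B$.
\begin{enumerate}
\item[(I)] Let $R=\{f\in S: f(0,0)=f(1,0)\}$, a Noetherian domain. Its maximal ideal $\mathfrak c=(a,b)\cap(a-1,b)$ is also an ideal of $S$, and $A/\mathfrak cA=\Q[x,z]$. At all other primes $R$ agrees with $S$, and one of $a,b$ is a unit. Thus $A$ is a finitely generated domain over $R$ with all fibres $k(P)^{[2]}$. So flatness cannot be omitted from Theorem A.
\item[(II)] Over $S$, the algebra $A$ is flat, and all its fibres are planes except for the empty fibre at the origin. So flatness cannot replace faithful flatness in Theorem B.
\item[(III)] Over $\Q[a]$, the algebra $B$ is smooth and faithfully flat. Its fibres are planes, except for the fibre $\Q[b,b^{-1},y]$ at $a=0$. So (L) cannot be weakened to geometric integrality.
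\end{enumerate}
\end{ex}

The second example shows that the two finiteness hypotheses of Theorem A cannot be dropped together.

\begin{ex}
Let $V=\bigcup_{j\ge1}\Q[[\pi^{1/j}]]$. This is a valuation ring of rank one with residue field $\Q$, and its maximal ideal satisfies $\m^2=\m$. On the flat $V$-algebra
\[
A'=V[u,y,z]/(\pi z-y^2+1)
\]
consider the LND $D=\pi\partial_y+2y\partial_z$. Its kernel is $V[u]$. It has no slice, since the closed fibre of $A'$ is disconnected and so $A'\ne V^{[2]}$.

Put $w=yz/2$ and $A=V[u,w]+\m A'$. As $D(w)=1+\frac32\pi z$, the subalgebra $A$ is stable under $D$. It is torsion free, hence flat, and $A_K=K[u,y]$. From $\m^2=\m$ we get $\m A=\m A'$, so $A/\m A=\Q[u,\bar w]=\Q^{[2]}$. Thus both fibres of $A$ are planes.

The ideal $D(A)A$ contains $\pi^2=D(\pi y)$ and $1+\frac32\pi z$. The latter is a unit modulo $\pi^2A$, because $(\pi z)^3=\pi^2\cdot\pi z^3$. So $D$ is fixed point free on $A$. It has no slice in $A$, since $A\subseteq A'$.
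\end{ex}

The last example, due to Winkelmann (\cite{Win}), shows that the dimension of the group cannot be lowered.

\begin{ex}
Let $R=\mathbb C[t]$. The $R$-LND
\[
D=t\partial_x+x\partial_y+(x^2-2ty-1)\partial_z
\]
of $R[x,y,z]$ is fixed point free and has no slice. For $n\ge3$, adjoin $n-3$ variables and let $\Ga^{n-3}$ translate them. This gives a free action of $\Ga^{n-2}$ on $R^{[n]}$. It has no slice, since setting the new variables equal to zero in a slice would give a slice of $D$.
\end{ex}

\end{document}
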